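\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\OO}{\boldsymbol{\Omega}}
\newcommand{\res}[2]{(#1\,|\,#2)}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The quiver formula by interpolation in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the formula of Buch and Fulton
\cite{BF} for the degeneracy loci of an equioriented quiver of type
$A$.  Let
\[
E_0 \xrightarrow{\phi_1} E_1 \xrightarrow{\phi_2} \cdots
\xrightarrow{\phi_n} E_n
\]
be maps of vector bundles on a variety $X$ over a field $K$, and write
$\phi_{ij} : E_i \to E_j$ for their composites.  Let
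$r = (r_{ij})_{0 \le i \le j \le n}$ be an array of non-negative
integers with $r_{ii} = e_i = \rank E_i$.  The minors of size
$r_{ij}+1$ of the maps $\phi_{ij}$ cut out a closed subscheme
$\Omega_r \subset X$.  All our arrays are assumed to satisfy
\begin{equation}\label{rank}
\begin{aligned}
r_{ij} &\le \min(r_{i,j-1},\, r_{i+1,j}) && (i<j), \\
r_{i,j-1} - r_{ij} &\le r_{i+1,j-1} - r_{i+1,j} && (i<j-1).
\end{aligned}
\end{equation}
The expected codimension of $\Omega_r$ is then
$d(r) = \sum_{i<j} (r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij})$.  The theorem
of \cite{BF} expresses its class as a combination of products of Schur
determinants,
\begin{equation}\label{P}
P_r(E_0,\dots,E_n) = \sum_\lambda c_\lambda(r)\,
s_{\lambda(1)}(E_1-E_0) \cdots s_{\lambda(n)}(E_n-E_{n-1}),
\end{equation}
with integers $c_\lambda(r)$ given by an explicit recursion.

The proof in \cite{BF} builds a birational model of the universal
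locus inside a product of Grassmann bundles and pushes its class
forward.  It uses a Gysin formula of Pragacz \cite{P,JLP}, the
factorization formula for Schur determinants, and the reducedness of
the universal locus, which Lakshmibai and Magyar \cite{LM} deduced
from standard monomial theory.  The generalizations of Buch
\cite{B1,B2}, Knutson and Shimozono \cite{KS}, and Rim\'anyi \cite{R}
also push forward from a birational model.  Other expressions for the
class come from Gr\"obner degeneration and the Zelevinsky map
\cite{KMS}, and from the restriction equations of Feh\'er and
Rim\'anyi \cite{FR1,BFR}.  As far as we know, these have been matched
with the recursion only by way of the theorem itself.

Our proof takes place in a space of matrices, with no resolution and
no push-forward.  We set one Chern root of each of $E_0,\dots,E_k$
equal to a common variable $y$.  If $r_{0,k+1}>0$, the class then has
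degree less than $e_{k+1}$ in $y$, so it is determined by its values
at the $e_{k+1}$ roots of the next bundle.  At the first $k$ with
$r_{0,k+1}=0$, Gaussian elimination shows that it is a product of
linear forms times the class of a smaller locus.  The polynomial $P_r$
has the same two properties, the first by inspection and the second by
a Laplace expansion.  The two polynomials are therefore equal.

The only global fact about the universal locus that enters is the
irreducibility of its underlying set, which we prove in a paragraph.
Reducedness is never used.  Beyond this, the proof of the universal
formula quotes only the formal properties of equivariant Chow groups
and textbook facts on Schur functions.  As in \cite{BF}, the
Cohen--Macaulay theorem of \cite{LM} is needed for one consequence of
the formula, part (c) of the theorem below.

The closest earlier argument is that of Feh\'er and Rim\'anyi
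\cite{FR1}, to whom the idea of identifying Chern roots along a chain
of basis vectors is due.  Their equations are indexed by the orbits,
and involve stabilizers and Euler classes of normal spaces.  The
degree bound lets us work with a single chain and dispense with these.
Determining a symmetric polynomial by a degree bound and a recursion
is the method of Korepin and Izergin \cite{K,I}.  It was applied to
other multidegrees in \cite{DZ,KZ}, and degree conditions also appear
in the characterization of Chern--Schwartz--MacPherson classes in
\cite{FR2}.  The Laplace identity we use is known as well; references
are given with Lemma~\ref{laplace}.  What we believe to be new is the
characterization in Lemma~\ref{unique} and the resulting proof.

Section~\ref{sec_thm} states the theorem and reduces it to an identity
of polynomials, which is proved in Section~\ref{sec_proof}.
Section~\ref{sec_irr} contains the proof of irreducibility.

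\section{Quiver polynomials; the theorem and a reduction}
\label{sec_thm}

\subsection{The Main Theorem}

In the ring $\Lambda = \mathbb Z[h_1,h_2,\dots]$ put $h_0=1$, and
$h_m=0$ for $m<0$.  A sequence $I=(I_1,\dots,I_l)$ of non-negative
integers defines $s_I = \det(h_{I_a-a+b})_{1\le a,b\le l}$, which is
unchanged when zeros are appended to $I$.  The $s_\lambda$ indexed by
partitions form a basis of $\Lambda$.  Permuting rows shows that $s_I$
is either zero or $\pm s_\lambda$, for a partition of length
$\ell(\lambda)\le l$.  The Littlewood--Richardson numbers are defined
by $s_\sigma s_\tau = \sum c^\mu_{\sigma\tau} s_\mu$; they vanish
unless $\mu$ contains $\sigma$ and $\tau$.  For bundles $E$ and $F$,
the class $s_I(F-E)$ is obtained by putting
$\sum h_m = c(E^\vee)/c(F^\vee)$.

Write $r_i = r_{i-1,i}$, $q_i = e_i-r_i$, and $w_i = e_{i-1}-r_i$.
Let $\bar r$ be the smaller array $\bar r_{ij} = r_{i,j+1}$,
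$0\le i\le j\le n-1$.  The integers $c_\lambda(r)$ are indexed by
$n$-tuples of partitions.  For $n=0$ the empty tuple has coefficient
$1$.  For $n>0$ the algorithm of \cite[\S2.1]{BF} defines them by the
following equation in $\Lambda^{\otimes n}$:
\begin{equation}\label{alg}
\sum_\lambda c_\lambda(r) \bigotimes_{i=1}^n s_{\lambda(i)}
= \sum_{\mu,\sigma,\tau} c_\mu(\bar r)
\Bigl(\prod_{i=1}^{n-1} c^{\mu(i)}_{\sigma(i)\tau(i)}\Bigr)
\bigotimes_{i=1}^n s_{I(i)} .
\end{equation}
Here $\mu$, $\sigma$, $\tau$ run over $(n-1)$-tuples of partitions
with $\ell(\sigma(i))\le q_i$, we put $\tau(0)=\sigma(n)=\emptyset$,
and
\[
I(i) = \bigl(w_i+\sigma(i)_1,\,\dots,\,w_i+\sigma(i)_{q_i},\,
\tau(i-1)_1,\,\tau(i-1)_2,\,\dots\bigr).
\]
In the terms of \eqref{alg} with non-zero coefficient we have
\begin{equation}\label{length}
\ell(\tau(i-1)) \le r_i - r_{0i}
\qquad\text{and}\qquad
\ell(\lambda(i)) \le e_i - r_{0i}.
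\end{equation}
Indeed, the first inequality follows from the second one for $\bar r$,
since $\tau(i-1)\subset\mu(i-1)$, and the second follows from the
first by adding $q_i$.

Let $H$ be the total space of $\bigoplus \Hom(E_{i-1},E_i)$, and let
$\widetilde\Omega_r\subset H$ be the degeneracy scheme of the
tautological maps.  The maps $\phi_i$ form a section $s:X\to H$ with
$s^{-1}(\widetilde\Omega_r)=\Omega_r$.  Refined intersection
\cite[\S6.2]{F} gives a class
$\OO_r = s^![\widetilde\Omega_r]\in A_*(\Omega_r)$.

\begin{main}[Buch--Fulton]
The scheme $\widetilde\Omega_r$ is irreducible of codimension $d(r)$,
and
\begin{equation}\label{univ}
[\widetilde\Omega_r] = P_r(E_0,\dots,E_n)\cap[H]
\quad\text{in } A_*(H).
\end{equation}
Consequently $\OO_r$ has dimension $\dim X-d(r)$, and:
\begin{enumerate}
\item[(a)] its image in $A_*(X)$ is $P_r(E_0,\dots,E_n)\cap[X]$;
\item[(b)] if $\Omega_r$ has codimension $d(r)$, it is a positive
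cycle with support $\Omega_r$;
\item[(c)] if moreover $X$ is Cohen--Macaulay, or just
$\depth(\Omega_r,X)=d(r)$, it equals $[\Omega_r]$;
\item[(d)] its formation commutes with flat pull-back, Gysin
pull-back, and proper push-forward, in the sense of
\cite[Thm.~14.3]{F}.
\end{enumerate}
\end{main}

The consequences are drawn in the standard way.  Parts (a) and (d)
follow from \eqref{univ} and the compatibilities of $s^!$
\cite[\S\S6.2--6.4]{F}, and (b) is \cite[Prop.~7.1]{F}.  In (c), the
hypothesis makes $X$ Cohen--Macaulay at the generic points of
$\Omega_r$.  The theorem of \cite{LM} says that $\widetilde\Omega_r$
is Cohen--Macaulay over the Cohen--Macaulay locus of $X$.  The
intersection multiplicities are therefore lengths, again by
\cite[Prop.~7.1]{F}.  It remains to prove the first sentence of the
theorem.

\subsection{Reduction to matrices}

Let $V_i=K^{e_i}$ and $M=\bigoplus\Hom(V_{i-1},V_i)$, and let
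$O_r\subset M$ be the subscheme defined by the minors above.  It is
stable under $G=\prod\GL(V_i)$, and it is geometrically irreducible
(Section~\ref{sec_irr}).  Locally on $X$ we have
$\widetilde\Omega_r=X\times O_r$.

Let $T\subset G$ be the diagonal torus.  From now on $E_i$ also
denotes the set of $e_i$ weights of $T$ on $V_i$, regarded as
independent variables.  The equivariant Chow ring $A^*_T(M)$ is the
ring of integer polynomials in all these variables, and $A^*_G(M)$ is
the subring of those that are symmetric in each $E_i$ \cite{EG}.  Let
$\omega_r\in A^*_G(M)$ be the class of the scheme $O_r$.  For finite
sets of variables $E$ and $F$ we write
\[
\sum_m h_m(F-E)\,t^m
= \frac{\prod_{z\in E}(1-zt)}{\prod_{x\in F}(1-xt)},
\qquad
\res{F}{E} = \prod_{x\in F,\ z\in E}(x-z).
\]
Then \eqref{P} defines a polynomial $P_r\in A^*_G(M)$.

To obtain \eqref{univ} it is enough to prove that $\omega_r=P_r$.  For
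if $\mathcal F\to X$ is the principal $G$-bundle of frames, flat
pull-back along $\mathcal F\times M\to M$ gives a map
$A_*^G(M)\to A_*^G(\mathcal F\times M)=A_*(H)$.  This map commutes
with Chern classes and takes $[O_r]$ to $[\widetilde\Omega_r]$.

\section{Proof of the theorem}
\label{sec_proof}

\subsection{Three conditions}

If $e_0=0$ and $n>0$, let $r^-$ be the array
$(r_{ij})_{1\le i\le j\le n}$.  If $e_0>0$, let $p$ be the largest
index with $r_{0p}>0$.  Then $r_{ij}>0$ whenever $j\le p$, and we
define
\[
r'_{ij} = r_{ij}-1 \quad (j\le p), \qquad
r'_{ij} = r_{ij} \quad (j>p).
\]
This array satisfies \eqref{rank}.  The only inequalities to check are
$r'_{i,p+1}\le r'_{ip}$, and they hold because
$r_{ip}-r_{i,p+1}\ge r_{0p}-r_{0,p+1}>0$.

For $0\le k\le p$ and a polynomial $f$, let $f^{[k]}$ be the result of
replacing the last variable of each of $E_0,\dots,E_k$ by one new
variable $y$.  Let $E_i'$ be $E_i$ without its last variable, and put
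$E_{n+1}=\emptyset$.

\begin{lemma}\label{unique}
There is at most one family of polynomials $f_r(E_0,\dots,E_n)$,
indexed by all arrays $r$ and symmetric in each $E_i$, such that:
\begin{enumerate}
\item[(I)] $f_r=1$ if $n=0$, and $f_r=f_{r^-}(E_1,\dots,E_n)$ if $n>0$
and $e_0=0$;
\item[(II)] if $e_0>0$ and $0\le k<p$, then $f_r^{[k]}$ has degree
less than $e_{k+1}$ in $y$;
\item[(III)] if $e_0>0$, then
$f_r^{[p]}=\res{E_{p+1}}{y}\,
f_{r'}(E_0',\dots,E_p',E_{p+1},\dots,E_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the difference of two such families at $r$.  We show that
$D=0$ by induction on $n+\sum e_i$.  By (I) we may assume $e_0>0$, and
then $D^{[p]}=0$ by (III).  Suppose $k<p$ and $D^{[k+1]}=0$.  Then
$D^{[k]}$ vanishes when $y$ is the last variable of $E_{k+1}$, and by
symmetry when $y$ is any of its $e_{k+1}$ variables.  So $D^{[k]}=0$
by (II).  Finally, $D^{[0]}$ is $D$ with one variable renamed.
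\end{proof}

\subsection{Gaussian elimination}

We recall Joseph's rule for equivariant classes \cite{J}, see also
\cite[\S3.1]{KS}.  Let a torus act diagonally on a vector space $W$.
Let $Y\subset W$ be a stable subvariety, $W'$ a coordinate hyperplane,
and $\chi$ the weight of $W/W'$.  Restricting to $W'$ shows that the
class of $Y$ in $W$ equals the class of $Y\cap W'$ in $W'$ if
$Y\not\subset W'$, and equals $\chi$ times the class of $Y$ in $W'$
otherwise.  By induction on $\dim W$, this gives:
\begin{enumerate}
\item[$(*)$] The class of an irreducible stable subscheme $Y$ is an
integer combination of products of weights of distinct coordinates.
If a given coordinate is non-zero at some point of $Y$, the products
can be chosen to omit that coordinate.
\end{enumerate}

\begin{lemma}\label{geom}
The polynomials $\omega_r$ satisfy {\rm (I)}, {\rm (II)}, and
{\rm (III)}.
\end{lemma}

\begin{proof}
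Condition (I) holds because $O_r=O_{r^-}$ when $e_0=0$.  Let $e_0>0$
and $0\le k\le p$.  For $i\le k$ write $V_i=V_i'\oplus Kv_i$, where
$v_i$ is the last basis vector and $V_i'$ is spanned by the others.
Let $S\subset M$ be the affine subspace on which
$\phi_i=\phi_i'\oplus 1$ for $1\le i\le k$.  A point of $S$ consists
of a sequence of maps
\[
\phi' : \quad V_0'\to\dots\to V_k'\to V_{k+1}\to\dots\to V_n
\]
and the vector $u=\phi_{k+1}(v_k)=\phi_{0,k+1}(v_0)$.  Thus
$S=M'\times V_{k+1}$, where $M'$ is the space of all $\phi'$ and
$V_{n+1}=0$.  Let $T'\subset T$ be the subtorus that scales
$v_0,\dots,v_k$ by a common character $y$.  It acts diagonally on
$M'\times V_{k+1}$.  The weights on the second factor are $x-y$ for
$x\in E_{k+1}$, and the weights on $M'$ do not involve $y$.  Let $Y$
be the scheme $O_r\cap S$.

Let $N$ be the set of $(g_0,\dots,g_k,1,\dots,1)\in G$ such that each
$g_i$ agrees with the identity matrix outside its last row and column,
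$g_0v_0=v_0$, and $g_kV_k'=V_k'$.  It is an open subset of an affine
space.  We claim that the action map is an isomorphism
\[
N\times S \longrightarrow
U=\{\phi\in M : \phi_{ik}(v_i)\notin V_k' \text{ for } 0\le i\le k\}.
\]
An invertible matrix $g_i$ of this shape amounts to a hyperplane
$g_iV_i'$ not containing $v_i$, together with a vector $g_iv_i$
outside that hyperplane.  If $\phi\in g\cdot S$, then
\[
g_iv_i=\phi_{0i}(v_0), \qquad g_iV_i'=\phi_{ik}^{-1}(V_k'),
\]
so $\phi\in U$.  Conversely, for $\phi\in U$ these formulas define an
element $g\in N$, depending algebraically on $\phi$, and
$g^{-1}\cdot\phi\in S$.  This proves the claim.

Since $O_r$ is $G$-stable, the isomorphism identifies $N\times Y$ with
the open subscheme $O_r\cap U$.  It follows that $Y$ is irreducible if
it is non-empty, and that $[O_r]$ restricts to $[Y]$ on
$S=\{1\}\times S$.  So the $T'$-equivariant class of $Y$ in $S$ is
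$\omega_r^{[k]}$.

Suppose $k<p$.  At a point with $\phi'=0$ and $u\ne0$, the map
$\phi_{ij}$ has rank one for $i<j\le k+1$ and is zero for $j>k+1$,
$i<j$.  Such a point lies in $Y$.  By $(*)$, the class of $Y$ can be
written with one of the $e_{k+1}$ weights $x-y$ omitted, and each of
the others at most once in every product.  This is (II).

Suppose $k=p$.  Either $p=n$ or $r_{0,p+1}=0$, so the coordinates of
$u$ are among the equations of $Y$.  Set them equal to zero.  For
$j>p$ the matrix $\phi_{ij}$ is then $\phi_{ij}'$, possibly with a
zero column added.  For $j\le p$ it is $\phi_{ij}'\oplus1$, whose
minors of size $r_{ij}+1$ generate the same ideal as the minors of
$\phi_{ij}'$ of size $r_{ij}$.  Hence $Y=O_{r'}\times\{0\}$ as a
scheme, and its class is $\res{E_{p+1}}{y}\,\omega_{r'}$.  This is
(III).
\end{proof}

\subsection{Proof of the main theorem}

We need one determinantal identity.  It is the polynomial counterpart
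of the Gysin formula used in \cite{BF}.  Identities of this kind were
obtained by Laplace expansion by Bump and Gamburd \cite{BG} and by
Riedtmann \cite{Ri}.  The case we need has a short direct proof.

\begin{lemma}\label{laplace}
Let $E$ and $F$ be sets of $e=w+d$ and $f=q+d$ variables, with
$w,q,d\ge0$.  Let $\sigma$ and $\tau$ be partitions with
$\ell(\sigma)\le q$ and $\ell(\tau)\le d$, and put
$I=(w+\sigma_1,\dots,w+\sigma_q,\tau_1,\dots,\tau_d)$.  Then
\[
s_I(F-E)=\sum_{F=Q\sqcup A,\ |A|=d}
\frac{\res{Q}{E}}{\res{Q}{A}}\; s_\sigma(Q)\,s_\tau(A-E).
\]
\end{lemma}

\begin{proof}
Let $F=\{x_1,\dots,x_f\}$ and $\Delta(F)=\prod_{a<b}(x_a-x_b)$.  Every
sequence $J$ with $f$ entries satisfies
\begin{equation}\label{alt}
\Delta(F)\,s_J(F-E)
=\det\bigl(h_{J_a+f-a}(x_b-E)\bigr)_{1\le a,b\le f}.
\end{equation}
To see this, argue as for the Jacobi--Trudi formula \cite[I.3]{M}.
Define a matrix $C$ by
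$\prod_{a\ne b}(1-x_at)=\sum_{c=1}^f C_{cb}\,t^{f-c}$.  Comparing
generating series gives
$h_{J_a+f-a}(x_b-E)=\sum_c h_{J_a-a+c}(F-E)\,C_{cb}$.  Now take
determinants; the case $J=0$, $E=\emptyset$ shows that
$\det C=\Delta(F)$.

Take $J=I$ and expand \eqref{alt} along its first $q$ rows.  Since
$h_{e+m}(x-E)=x^m\res{x}{E}$ for $m\ge0$, the entries in these rows
are $x_b^{\sigma_a+q-a}\res{x_b}{E}$.  By \eqref{alt}, their minor on
the columns $Q$ is $\res{Q}{E}\,\Delta(Q)\,s_\sigma(Q)$, and the
complementary minor is $\Delta(A)\,s_\tau(A-E)$.  Divide by
$\Delta(F)=\pm\Delta(Q)\Delta(A)\res{Q}{A}$, where the sign is the one
in the Laplace expansion.
\end{proof}

Let $n>0$.  By \eqref{length}, the lemma applies with $d=r_i$ to each
factor $s_{I(i)}(E_i-E_{i-1})$ coming from \eqref{alg}.  This gives a
sum over decompositions $E_i=Q_i\sqcup A_i$ with $|A_i|=r_i$, for
$1\le i\le n$.  The restriction $\ell(\sigma(i))\le q_i$ can now be
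dropped, as $s_{\sigma(i)}(Q_i)=0$ when it fails.  The sum over
$\sigma(i)$ and $\tau(i)$ is then
\[
\sum_{\sigma,\tau}c^{\mu(i)}_{\sigma\tau}\,
s_\sigma(E_i-A_i)\,s_\tau(A_{i+1}-E_i)=s_{\mu(i)}(A_{i+1}-A_i).
\]
(This is the usual addition formula.  It holds because the Cauchy
series
$\sum_\mu s_\mu(F-E)\,s_\mu(t_1,t_2,\dots)
=\prod_a\sum_m h_m(F-E)\,t_a^m$
is multiplicative in $F-E$.)  Summing over $\mu$, we obtain
\begin{equation}\label{rec}
P_r(E_0,\dots,E_n)=\sum_{A_1,\dots,A_n}P_{\bar r}(A_1,\dots,A_n)
\prod_{i=1}^n\frac{\res{Q_i}{E_{i-1}}}{\res{Q_i}{A_i}} .
\end{equation}

\begin{lemma}\label{algebra}
The polynomials $P_r$ satisfy {\rm (I)}, {\rm (II)}, and {\rm (III)}.
\end{lemma}

\begin{proof}
Condition (II) holds for each term of \eqref{P}.  After the
substitution, $y$ cancels from $E_i-E_{i-1}$ for $i\le k$, so it
occurs only in the factor $s_{\lambda(k+1)}(E_{k+1}-E_k)$.  This is a
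determinant whose entries have degree at most one in $y$.  By
\eqref{length}, its size is at most $e_{k+1}-r_{0,k+1}<e_{k+1}$.

We prove (I) and (III) from \eqref{rec} by induction on $n$, the case
$n=0$ being trivial.  If $e_0=0$, then $A_1$ is empty and the factor
with $i=1$ equals $1$.  For $n=1$ this gives $P_r=1$.  For $n>1$,
condition (I) for $\bar r$ turns the sum into \eqref{rec} for $r^-$.
This proves (I).

For (III), make the substitution $f\mapsto f^{[p]}$ in \eqref{rec}.
No denominator vanishes, since each is a product of differences of
variables from a single $E_i$.  If $y\in Q_i$ for some $1\le i\le p$,
then $\res{Q_i}{E_{i-1}}=0$.  So only the terms with
$A_i=A_i'\sqcup\{y\}$ for $1\le i\le p$ survive, and they correspond
to the terms of \eqref{rec} for $r'$.  Compare corresponding terms,
putting $Q_{n+1}=A_{n+1}=\emptyset$.  For $i\le p$ the $i$th fraction
is unchanged, because $\res{Q_i}{y}$ cancels.  For $i=p+1$ it is
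multiplied by $\res{Q_{p+1}}{y}$, and for larger $i$ it is unchanged.
Moreover
\[
P_{\bar r}(A_1,\dots,A_n)=\res{A_{p+1}}{y}\,
P_{\overline{r'}}(A_1',\dots,A_p',A_{p+1},\dots,A_n).
\]
If $p>0$, this is (III) for $\bar r$, whose distinguished index is
$p-1$ and for which $(\bar r)'=\overline{r'}$.  If $p=0$, it holds
because $A_1=\emptyset$ and $\overline{r'}=\bar r$.  Every term is
thus multiplied by
$\res{Q_{p+1}}{y}\res{A_{p+1}}{y}=\res{E_{p+1}}{y}$, as required.
\end{proof}

Lemmas \ref{unique}, \ref{geom}, and \ref{algebra} give
$\omega_r=P_r$.  This polynomial is non-zero by (I) and (III), and it
is homogeneous of degree $d(r)$ by \eqref{alg}.  So $O_r$ has
codimension $d(r)$, and the Main Theorem is proved.

\section{On the irreducibility of $O_r$}
\label{sec_irr}

Irreducibility follows from the description of orbit closures by
Abeasis and Del Fra \cite{AD}, and it is also contained in \cite{LM}.
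To keep the proof self-contained we give a direct argument, which uses
the same subspaces as the construction in \cite[\S3.1]{BF}.

\begin{lemma}
If $K$ is algebraically closed, the set $O_r$ is irreducible.
\end{lemma}

\begin{proof}
We use induction on $n$; for $n=0$ the set is a point.  Fix subspaces
$W_i\subset V_i$ of dimension $r_i$, for $1\le i\le n$.  Let $Z$ be
the set of $\phi\in M$ such that each $\phi_i$ has image in $W_i$ and
the restricted sequence $W_1\to\dots\to W_n$ lies in $O_{\bar r}$.
Then $Z\subset O_r$, and $Z$ is irreducible, being the product of
$O_{\bar r}$ and an affine space.  It suffices to show that
$G\cdot Z=O_r$.

So let $\phi\in O_r$, fix $i$, and let $B$ be the image of $\phi_i$.
We need a subspace $W\supset B$ of $V_i$, of dimension $r_i$, with
$\dim\phi_{ij}(W)\le r_{i-1,j}$ for all $j>i$.  Put
$L_j=\ker\phi_{ij}$.  Refine the chain
$B\subset B+L_{i+1}\subset\dots\subset B+L_n$ to a complete flag in
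$V_i$, and let $W$ be its member of dimension $r_i$.  It contains $B$,
since $\dim B\le r_i$.  If $W\subset B+L_j$, then
$\phi_{ij}(W)=\phi_{ij}(B)$, which has dimension at most $r_{i-1,j}$.
Otherwise $W\supset L_j$, and \eqref{rank} gives
\[
\dim\phi_{ij}(W)=r_i-\dim L_j\le r_{i-1,i}-r_{ii}+r_{ij}\le r_{i-1,j}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S.~Abeasis and A.~Del Fra, \emph{Degenerations for the
representations of an equioriented quiver of type $A_m$}, Boll. Un.
Mat. Ital. Suppl. \textbf{2} (1980), 157--171.

\bibitem{B1} A.~S. Buch, \emph{Grothendieck classes of quiver
varieties}, Duke Math. J. \textbf{115} (2002), 75--103.

\bibitem{B2} A.~S. Buch, \emph{Quiver coefficients of Dynkin type},
Michigan Math. J. \textbf{57} (2008), 93--120.

\bibitem{BFR} A.~S. Buch, L.~M. Feh\'er, and R.~Rim\'anyi,
\emph{Positivity of quiver coefficients through Thom polynomials},
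Adv. Math. \textbf{197} (2005), 306--320.

\bibitem{BF} A.~S. Buch and W.~Fulton, \emph{Chern class formulas for
quiver varieties}, Invent. Math. \textbf{135} (1999), 665--687.

\bibitem{BG} D.~Bump and A.~Gamburd, \emph{On the averages of
characteristic polynomials from classical groups}, Comm. Math. Phys.
\textbf{265} (2006), 227--274.

\bibitem{DZ} P.~Di Francesco and P.~Zinn-Justin, \emph{Inhomogeneous
model of crossing loops and multidegrees of some algebraic varieties},
Comm. Math. Phys. \textbf{262} (2006), 459--487.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection
theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FR1} L.~M. Feh\'er and R.~Rim\'anyi, \emph{Classes of
degeneracy loci for quivers: the Thom polynomial point of view}, Duke
Math. J. \textbf{114} (2002), 193--213.

\bibitem{FR2} L.~M. Feh\'er and R.~Rim\'anyi,
\emph{Chern--Schwartz--MacPherson classes of degeneracy loci}, Geom.
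Topol. \textbf{22} (2018), 3575--3622.

\bibitem{F} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem{I} A.~G. Izergin, \emph{Partition function of the six-vertex
model in a finite volume}, Soviet Phys. Dokl. \textbf{32} (1987),
878--879.

\bibitem{J} A.~Joseph, \emph{On the variety of a highest weight
module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem{JLP} T.~J\'ozefiak, A.~Lascoux, and P.~Pragacz, \emph{Classes
of determinantal varieties associated with symmetric and
skew-symmetric matrices}, Math. USSR Izv. \textbf{18} (1982),
575--586.

\bibitem{KMS} A.~Knutson, E.~Miller, and M.~Shimozono, \emph{Four
positive formulae for type $A$ quiver polynomials}, Invent. Math.
\textbf{166} (2006), 229--325.

\bibitem{KS} A.~Knutson and M.~Shimozono, \emph{Kempf collapsing and
quiver loci}, arXiv:math/0608327.

\bibitem{KZ} A.~Knutson and P.~Zinn-Justin, \emph{A scheme related to
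the Brauer loop model}, Adv. Math. \textbf{214} (2007), 40--77.

\bibitem{K} V.~E. Korepin, \emph{Calculation of norms of Bethe wave
functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{LM} V.~Lakshmibai and P.~Magyar, \emph{Degeneracy schemes,
quiver schemes, and Schubert varieties}, Internat. Math. Res. Notices
(1998), no.~12, 627--640.

\bibitem{M} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{P} P.~Pragacz, \emph{Enumerative geometry of degeneracy
loci}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 413--454.

\bibitem{Ri} H.~Riedtmann, \emph{Overlap identities for
Littlewood--Schur functions}, arXiv:1805.07250.

\bibitem{R} R.~Rim\'anyi, \emph{Quiver polynomials in iterated residue
form}, arXiv:1302.2580.

\end{thebibliography}

\end{document}
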